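# Quantum tunneling from excited states in any number of dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of excited states of a metastable well in any number of dimensions, without assuming that the potential is separable or symmetric. For states with up to $\hbar^{-\delta}$ quanta in the modes excited by the bounce, we obtain the rate including its prefactor, with relative error $O(\hbar^{1/5})$. Each quantum contributes the square of one asymptotic amplitude of the bounce, so the rate is not a function of the energy. For arbitrary superpositions of these states we derive the instantaneous probability flux and a decay law that holds with small relative error up to infinite time. The derivation uses the Schrödinger equation with the undeformed Hamiltonian, and all errors are bounded.

## 1 Introduction

The decay of a false vacuum is described, in any number of dimensions, by the Euclidean bounce and its fluctuation determinant [1]. Much less is known when the system starts in an excited state. Building on the direct approach [2] and the steadyon picture [3], Lin, Scheihing-Hitschfeld and Steingasser [4] expressed the flux out of a one-dimensional well through the initial wave function. By deforming the Hamiltonian and neglecting back-tunneling, they recovered the WKB exponent for resonance states. They left the prefactor open and only sketched the extension to higher dimensions.

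In one dimension the problem is now well understood. Prefactors for excited states follow from path integrals [5, 6]. Janssen, Kleban and Norton [7] obtained the current for general superpositions of resonances, leaving several dimensions for future work. With Mirbabayi [8], they expressed the one-dimensional rates through the tail of the bounce and found the exponent for a weakly oscillating field. States with a conserved charge are treated in Ref. [9].

For non-separable potentials, there are formal WKB treatments of curved escape paths [10] and of level splittings with one vibrational quantum [11]. The rigorous width formulas of Helffer and Sjöstrand [12] and of Fujiié, Lahmar-Benbernou and Martinez [13] give the lowest resonance. For highly excited resonances the exponent is known under a non-degeneracy condition [14]. Rigorous descriptions of the time evolution [15] take the widths as input.

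In this article we solve the real-time problem in $d$ dimensions for a number of quanta that grows as a power of $1/\hbar$. A state with $\alpha_j$ quanta of frequency $\omega_j$ decays at the rate

$$
\Gamma_\alpha=\gamma_\alpha^2,\qquad \gamma_\alpha=\sqrt{\Gamma_0}\,\prod_{j=1}^d\frac{\big(\sqrt{2\omega_j/\hbar}\,R_j\big)^{\alpha_j}}{\sqrt{\alpha_j!}} . \tag{1.1}
$$

Here $\Gamma_0$ is the false vacuum rate and $R_j$ is the coefficient of $e^{\omega_j\tau}$ in the bounce. For a superposition with coefficients $c_\alpha$, the flux is the squared modulus of $\sum c_\alpha\gamma_\alpha e^{-iE_\alpha t/\hbar}$, up to a classical time delay. At later times the escape probability is $\sum|c_\alpha|^2(1-e^{-\Gamma_\alpha t})$.

For $d=1$, Eq. (1.1) is known [7, 8]. Its product form is what one would guess from the rule that an instanton absorbs each quantum with its on-shell residue [8, 16]. What is new, to our knowledge, is the formula with its absolute normalisation for non-separable potentials, its proof for unbounded quantum numbers, and the real-time laws with controlled errors.

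The article is organised as follows. Sec. 2 states our assumptions and derives an exact master formula. Sec. 3 evaluates it, and the resulting theorem is stated in Sec. 3.6. Sec. 4 gives examples. Appendix A collects the standard estimates we use, and Appendix B computes the prefactor.

## 2 Tunneling as the emission of wave packets

Let $H=-\frac{\hbar^2}{2}\nabla^2+V$ on $\mathbb R^d$, where $V$ is smooth and equals a negative constant outside a compact set. We make three assumptions.

**(A1)** Near the origin $V$ is analytic, with $V=\frac12\sum\omega_j^2x_j^2+O(|x|^3)$ and $\omega_j>0$. Moreover $|k\cdot\omega|\ge c|k|^{-\nu}$ for all non-zero integer vectors $k$. This forces $\nu\ge d-1$, and it holds for almost every $\omega$ if $\nu>d-1$.

**(A2)** There is a bounded basin $\mathcal B\ni0$ with $V>0$ on $\mathcal B\setminus\{0\}$, $V<0$ outside $\overline{\mathcal B}$, and $\nabla V\ne0$ on $\partial\mathcal B$. Every zero-energy classical trajectory outside $\mathcal B$ escapes to infinity in both time directions.

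**(A3)** Let $S_0(x)=\inf\int_0^x\sqrt{2\max(V,0)}\,|dx|$. Its minimum $S$ on $\partial\mathcal B$ is attained at a single point $x_s$ and by a single path. This path is half of the bounce, $x_b(\tau)$ with $\tau\le0$, and it reaches $x_s$ at rest at $\tau=0$. The fluctuation operator $-\partial_\tau^2+V''(x_b)$ has no zero mode that is even in $\tau$.

Write $\Omega=\mathrm{diag}(\omega_j)$ and $\nabla V_s=\nabla V(x_s)$. The function $S_0$ is analytic near $0$ and smooth near each $x_b(\tau)$ with $\tau<0$, and there $\frac12|\nabla S_0|^2=V$ [17]. By (A1) and Poincaré's linearisation theorem [18], there are analytic coordinates $y=x+O(|x|^2)$ with

$$
\nabla S_0\cdot\nabla y_j=\omega_jy_j . \tag{2.1}
$$

We extend them along the bounce by the flow of $\nabla S_0$. They define the amplitudes $R_j$, a matrix $Y$ and a function $a$:

$$
y_j(x_b(\tau))=R_je^{\omega_j\tau},\qquad Y(\tau)=\frac{\partial x}{\partial y}\Big|_{x_b(\tau)}e^{\Omega\tau},\qquad a=\Big(\det\frac{\partial y}{\partial x}\Big)^{1/2}. \tag{2.2}
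$$

The columns of $Y$ span the solutions of the Jacobi equation $\ddot Y=V''(x_b)Y$ that decay as $\tau\to-\infty$. They extend to $\tau=0$, where (A3) says that $\det\dot Y(0)\neq0$. We define

$$
\Gamma_0=\sqrt{\frac{\det\Omega}{\pi\hbar}}\;\frac{|\nabla V_s|}{\big|\det\dot Y\;\partial_\tau\det Y\big|^{1/2}_{\tau=0}}\;e^{-2S/\hbar}. \tag{2.3}
$$

We consider all occupation numbers in the set

$$
\mathcal A=\{\alpha:\ |\alpha|\le N,\ \alpha_j=0\text{ if }R_j=0\},\qquad N=\lfloor\hbar^{-\delta}\rfloor,\quad \delta=\frac1{6\nu+6}.
$$

This choice gives $N^d,N^\nu\le\hbar^{-1/6}$ and $N^{\nu+3/2}\le\hbar^{-1/4}$. Throughout, $\hbar$ is small, and the constants $c,C$ do not depend on $\hbar$, $\alpha$ or time.

Let $\mathcal F\supset\overline{\mathcal B}$ be a bounded smooth domain and $\mathcal R$ its complement. We require that the classical trajectory $x(s)$ starting at rest at $x_s$ crosses $\partial\mathcal F$ once, transversally, at a time $t_{\mathcal F}$. A large ball will do. We want to find $P_{\mathcal R}(t)=\int_{\mathcal R}|\psi(t)|^2$.

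Since the flux is exponentially small, the initial state must be specified to exponential accuracy. Fix a small Euclidean time $\tau_0$. For $b\in\partial\mathcal B$, let $z(b)$ be the position at time $-\tau_0$ of the Euclidean trajectory that is at rest at $b$ at time $0$. Then $z(b)=b+\frac12\tau_0^2\nabla V(b)+O(\tau_0^4)$. These points form a smooth hypersurface $\Sigma$, which bounds a domain $\mathcal D\subset\mathcal B$. The bounce leaves $\mathcal D$ transversally at $z_*=x_b(-\tau_0)$, with velocity $v$.

Choose a smooth $V_{\rm in}\ge V$ that equals $V$ near $\overline{\mathcal D}$, is positive away from $0$, and is constant at infinity. The corresponding Hamiltonian $H_{\rm in}$ has real normalised eigenfunctions $\varphi_\alpha$ with energies (Appendix A.2)

$$
E_\alpha=\hbar\,\omega\cdot\alpha+\tfrac\hbar2\,\mathrm{tr}\,\Omega+O(\hbar^{6/5}). \tag{2.4}
$$

Each lies at a distance at least $c\hbar^{7/6}$ from the rest of the spectrum. Our metastable states are the normalised functions

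$$
\Phi_\alpha\propto e^{-\tau_0(H-E_\alpha)/\hbar}\,\big(1_{\mathcal D}\,\varphi_\alpha\big). \tag{2.5}
$$

They differ from $\varphi_\alpha$ by $O(e^{-c/\hbar})$. In $\mathcal R$ they and their gradients are $O(e^{-3S/2\hbar})$, far below the tunneling amplitude (Appendix A.3).

Let $\mathcal K(x,z)$ be the kernel of $e^{-\tau_0H/\hbar}$ and $\hat n$ the outer normal of $\Sigma$. Up to the normalisation factor $1+O(e^{-c/\hbar})$, Green's identity gives

$$
w_\alpha(x)\equiv(H-E_\alpha)\Phi_\alpha=\frac{\hbar^2}{2}e^{\tau_0E_\alpha/\hbar}\int_\Sigma\big(\mathcal K\,\partial_{\hat n}\varphi_\alpha-\varphi_\alpha\,\partial_{\hat n}\mathcal K\big)\,d\sigma(z). \tag{2.6}
$$

For $\psi(0)=\sum_{\mathcal A}c_\alpha\Phi_\alpha$, Duhamel's formula then gives the exact master formula

$$
\psi(t)=\sum_\alpha c_\alpha e^{-iE_\alpha t/\hbar}\Phi_\alpha-\frac i\hbar\int_0^tds\;e^{-iHs/\hbar}\sum_\alpha c_\alpha e^{-iE_\alpha(t-s)/\hbar}\,w_\alpha . \tag{2.7}
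$$

We will find that $w_\alpha$ is an exponentially small multiple of a Gaussian packet at rest at $x_s$. The well thus emits ordinary wave packets, and no WKB solution has to be continued through the caustic at $x_s$. Imaginary-time propagation of a flux surface is familiar from reaction rate theory [19].

## 3 The decay rate of excited states

To evaluate Eq. (2.6) we need $\varphi_\alpha$ near $z_*$ with small relative error. Since $|\alpha|$ is unbounded, no fixed order of the WKB expansion controls this. We use instead a finite-dimensional problem whose size grows with $N$.

### 3.1 Wave functions inside the well

Eq. (2.1) implies the transport equation $\nabla S_0\cdot\nabla\log a^2=\mathrm{tr}\,\Omega-\nabla^2S_0$. Hence, with $E=\hbar(\lambda+\frac12\mathrm{tr}\,\Omega)$,

$$
(H-E)\,ae^{-S_0/\hbar}f=\hbar\,ae^{-S_0/\hbar}(L-\lambda)f,\qquad L=\sum_j\omega_jy_j\partial_{y_j}-\frac\hbar2\,a^{-1}\nabla^2a .
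$$

Split $L=L_0-\hbar L_1$, where $L_0=\sum_j(\omega_jy_j\partial_{y_j}-\frac\hbar2\partial_{y_j}^2)$. The operator $L_1$ is of second order. Its coefficients are analytic on a polydisc $|y_j|\le4\rho_0<1$, and its second-order coefficients vanish at $y=0$.

The eigenfunctions of $L_0$ are the monic Hermite polynomials $h_\beta$ with variances $\sigma_j=\hbar/2\omega_j$. They have eigenvalues $\beta\cdot\omega$ and Gaussian norms $n_\beta=(\beta!\,\sigma^\beta)^{1/2}$. They satisfy

$$
y_jh_\beta=h_{\beta+e_j}+\sigma_j\beta_jh_{\beta-e_j},\qquad\partial_jh_\beta=\beta_jh_{\beta-e_j}, \tag{3.1}
$$

and, by their explicit series,

$$
|h_\beta(y)-y^\beta|\le r^\beta\Big(e^{\sum_j\sigma_j\beta_j^2/2r_j^2}-1\Big)\quad\text{if all }|y_j|\le r_j . \tag{3.2}
$$

Let $M=KN$, where the large integer $K$ is fixed below. Let $L_1^M$ be $L_1$ with the Taylor series of its coefficients truncated at degree $M$. Let $\Pi$ discard all $h_\beta$ with $|\beta|>M$. We study $L_0-\hbar\Pi L_1^M$ on polynomials of degree at most $M$. We use the norms $\|\sum b_\beta h_\beta\|_m=\sum|b_\beta|m_\beta$ with two kinds of weight.

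* For $m_\beta=n_\beta$, Eq. (3.1) bounds $y_j$ by $C\sqrt{\hbar M}$ and $\partial_j$ by $C\sqrt{M/\hbar}$ in degrees up to $2M$. Since the second-order coefficients vanish at $0$, $\|\hbar L_1^M\|\le C\sqrt\hbar\,M^{3/2}$.
* For $m_\beta=r^\beta$, with $r$ in a compact subset of $(0,\rho_0]^d$, the bounds are $2r_j$ and $M/r_j$. Hence $\|\hbar L_1^M\|\le C\hbar M^2$.

The eigenvalue $\alpha\cdot\omega$ is at least $cM^{-\nu}$ away from the other $\beta\cdot\omega$. In each norm, the perturbation divided by this gap is $O(\hbar^{1/4})$, so the perturbation series converges. It yields a real eigenvalue $\tilde\lambda=\alpha\cdot\omega+O(\hbar^{1/4})$ and an eigenvector $p$, whose $h_\alpha$-coefficient we set to $1$. Neither depends on the norm, so

$$
\|p-h_\alpha\|_m\le C\hbar^{1/4}m_\alpha \tag{3.3}
$$

holds for all these weights at once. The first weight will fix the normalisation of the wave function, and the second its tail.

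The residual is $(L-\tilde\lambda)p=-\hbar(1-\Pi)L_1^Mp-\hbar(L_1-L_1^M)p$. Put $\langle y\rangle^2=|y|^2+\hbar M$. By Eq. (3.2), $|h_\beta(y)|\le(C\langle y\rangle)^{|\beta|}$ for $|\beta|\le2M$. The first term of the residual contains only degrees $M<|\beta|\le2M$, and its norm for $r_j=\rho_0$ is at most $1$. The second term is a Taylor remainder. There are therefore constants $C_1$ and $\rho_1\le\min(\rho_0,1/2C_1)$, independent of $K$, such that

$$
|p|\le2,\qquad|(L-\tilde\lambda)p|\le(C_1\langle y\rangle)^M\qquad\text{for }|y|\le\rho_1 . \tag{3.4}
$$

Define $q=\chi\,ae^{-S_0/\hbar}p$, where $\chi$ is a cutoff supported in $|y|<\rho_1$ and equal to $1$ near $0$. Since $a^2dx=dy$, we have $\|q\|^2=\int\chi^2p^2e^{-2S_0/\hbar}dy$. On $|y|\le\hbar^{2/5}$ the weight equals $e^{-y\cdot\Omega y/\hbar}(1+O(\hbar^{1/5}))$. For either weight the remaining region contributes $O(e^{-c\hbar^{-1/5}})$, which is negligible because $n_\alpha\ge\hbar^N$. Eq. (3.3) now gives

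$$
\|q\|^2=Z\,n_\alpha^2\,\big(1+O(\hbar^{1/5})\big),\qquad Z=(\pi\hbar)^{d/2}(\det\Omega)^{-1/2}.
$$

Let $\tilde E$ be the energy corresponding to $\tilde\lambda$. By Eq. (3.4), $\|(H_{\rm in}-\tilde E)q\|\le(C\hbar M)^{M/2}\le\hbar^{2M/5}$. For large $K$, the spectral theorem and the level spacing imply

$$
|E_\alpha-\tilde E|+\|q-C_\alpha\varphi_\alpha\|\le\hbar^{M/3},\qquad C_\alpha=Z^{1/2}n_\alpha\big(1+O(\hbar^{1/5})\big). \tag{3.5}
$$

The requirement $C_\alpha>0$ fixes the sign of $\varphi_\alpha$.

### 3.2 Wave functions along the bounce

Define $f_\alpha$ by $C_\alpha\varphi_\alpha=ae^{-S_0/\hbar}f_\alpha$, so that $(L-\lambda_\alpha)f_\alpha=0$. Agmon's estimate (A.1) gives $|f_\alpha|\le e^{\varepsilon/\hbar}$ for every fixed $\varepsilon>0$. We first turn Eq. (3.5) into a pointwise statement.

Let $\Lambda$ be a large constant. On the core $|y|^2\le\Lambda\hbar M$, elliptic estimates lose only a fixed power of $\hbar$, and $e^{S_0/\hbar}\le e^{C\Lambda M}$. Thus $|f_\alpha-p|\le\hbar^{M/4}$ there.

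On the shell $\Lambda\hbar M\le|y|^2\le\rho_1^2$, consider

$$
W_1=(|y|/\rho_1)^{M/2},\qquad W_2=e^{\theta(|y|^2-\rho_1^2/2)/\hbar}.
$$

Differentiating, and using $\lambda_\alpha\le CN$, we find

$$
\begin{aligned}
(L-\lambda_\alpha)W_1&\ge\big(\tfrac12\omega_{\min}M-CM/\Lambda-CN\big)W_1\ge2W_1,\\
(L-\lambda_\alpha)W_2&\ge\big((2\theta\omega_{\min}-C\theta^2)|y|^2/\hbar-CN\big)W_2\ge0,
\end{aligned}
$$

provided $\theta$ is small and $\Lambda$ and $K$ are large. Eqs. (3.4) and (3.5) give $|(L-\lambda_\alpha)(f_\alpha-p)|\le2W_1$. Moreover, $W_1$ dominates $|f_\alpha-p|$ on the inner boundary, and $W_2$ dominates it on the outer one. The maximum principle applies, since $W_1+W_2$ is a positive strict supersolution. It gives $|f_\alpha-p|\le W_1+W_2$. In particular $|f_\alpha-p|\le2^{1-M/2}$ for $|y|\le\rho_1/2$.

Pick a point $x_1$ on the bounce with $|y(x_1)|\le\rho_1/4$. In a fixed neighbourhood of $x_1$ we have $|y^\alpha|\ge c_1^N$, with $c_1$ independent of $K$, because $\alpha_j=0$ whenever $R_j=0$. We now fix $K$ so large that $2^{-K/2}\le c_1/2$. Apply Eqs. (3.2) and (3.3) with $r_j=|y_j|$ if $R_j\neq0$, and $r_j=\rho_0$ otherwise. This gives

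$$
F\equiv f_\alpha/y^\alpha=1+O(\hbar^{1/4})\qquad\text{near }x_1 .
$$

In a thin tube around the bounce from $x_1$ to $z_*$, the function $F$ solves

$$
-\tfrac\hbar2\nabla^2F+\mathbf b\cdot\nabla F+\kappa F=0,\qquad\mathbf b=\nabla S_0-\hbar\nabla\log|ay^\alpha| ,
$$

$$
\kappa=\alpha\cdot\omega-\lambda_\alpha-\frac\hbar2\,\frac{\nabla^2(ay^\alpha)}{ay^\alpha}=O(\hbar^{1/5}).
$$

By the Feynman–Kac formula, $F(x)=\mathbb E\big[e^{-\int\kappa}F(X_{\rm end})\big]$. Here $dX=-\mathbf b\,ds+\sqrt\hbar\,dB_s$ starts at $x$. It is stopped on leaving the tube, or else after the Euclidean time the bounce takes from $x_1$ to $z_*$.

For $x$ near $z_*$, Gronwall's inequality shows that $X$ stays in the tube and ends near $x_1$, except with probability $e^{-c/\hbar}$. Since $|F|\le e^{\varepsilon/\hbar}$ with $\varepsilon<c$, the exceptional paths are negligible. Hence $F=1+O(\hbar^{1/5})$. The interior gradient estimate for $F-1$ on balls of radius $\hbar$ gives $\hbar\nabla F=O(\hbar^{1/5})$. In a fixed neighbourhood of $z_*$ we have therefore shown

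$$
\varphi_\alpha=\frac{y^\alpha\,a\,e^{-S_0/\hbar}}{Z^{1/2}n_\alpha}\big(1+O(\hbar^{1/5})\big),\qquad\hbar\nabla\varphi_\alpha=-\big(\nabla S_0+O(\hbar^{1/5})\big)\varphi_\alpha . \tag{3.6}
$$

### 3.3 The emitted wave packet

Let $I(x,z)$ be the least Euclidean action from $z$ to $x$ in time $\tau_0$. By Appendix A.3, $\mathcal K=(2\pi\hbar)^{-d/2}k_\hbar e^{-I/\hbar}$, where $k_\hbar$ has bounded derivatives. The exponent in Eq. (2.6) is then $\Psi=S_0(z)+I(x,z)$. We show in Appendix B that

$$
\Psi(x,z)\ge S+c\big(|x-x_s|^2+|z-z_*|^2\big)\qquad\text{on }\mathbb R^d\times\Sigma . \tag{3.7}
$$

By Agmon's estimate, the part of $\Sigma$ away from $z_*$ is exponentially suppressed.

Near $z_*$ we use Eq. (3.6) and Laplace's method in the variables $(x-x_s)/\sqrt\hbar$ and $(z-z_*)/\sqrt\hbar$. At the minimum, $\nabla S_0=v=-\partial_zI$. The two terms in Eq. (2.6) therefore add up to $-\hbar(v\cdot\hat n)e^{\tau_0E_\alpha/\hbar}\mathcal K\varphi_\alpha$. The state enters only through

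$$
e^{\tau_0\alpha\cdot\omega}\,\frac{y(z)^\alpha}{n_\alpha}=\frac{R^\alpha}{n_\alpha}\,e^{O(N|z-z_*|)} .
$$

The last factor contributes an error $O(N\sqrt\hbar)=O(\hbar^{1/3})$. Derivatives with respect to $x$ act only on $\mathcal K$, so the same estimates hold for all derivatives in the scaled variable. With the notation $\mathcal Gg(x)=\hbar^{-d/4}g\big((x-x_s)/\sqrt\hbar\big)$, we obtain

$$
w_\alpha=-\hbar^{3/4}\gamma_\alpha\,\mathcal Gg_\alpha,\qquad g_\alpha=g+O(\hbar^{1/5})\ \text{ in Schwartz space}. \tag{3.8}
$$

The positive Gaussian $g$ is the same for all $\alpha$. Appendix B shows that, with $\Gamma_0$ as in Eq. (2.3), it satisfies

$$
2\pi\int g(\xi)^2\,\delta(\nabla V_s\cdot\xi)\,d\xi=1 . \tag{3.9}
$$

Note that $\Gamma_0\le\Gamma_\alpha\le e^{-(2S-o(1))/\hbar}$.

### 3.4 The probability flux

Insert Eq. (3.8) into Eq. (2.7) for $t_{\mathcal F}+1\le t\le\hbar^{-10}$. On $\partial\mathcal F$ the first sum is negligible. By Appendix A.4, so is the contribution of times $s$ beyond a fixed $T$.

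For $s\le T$, the packet and its gradient times $\hbar$ have $L^2(\partial\mathcal F)$-norm at most $C_k\hbar^{-1/4}(1+|s-t_{\mathcal F}|/\sqrt\hbar)^{-k}$ for every $k$. This follows from Eq. (A.2) and the transversality of the crossing. We can thus replace $g_\alpha$ by $g$, and $e^{iE_\alpha s/\hbar}$ by $e^{iE_\alpha t_{\mathcal F}/\hbar}$. The second replacement costs $O(N\sqrt\hbar)$. On $\partial\mathcal F$, both for $\psi$ and for $\hbar\nabla\psi$,

$$
\psi(t)=u_*\sum_\alpha c_\alpha\gamma_\alpha e^{-iE_\alpha(t-t_{\mathcal F})/\hbar}+O(\hbar^{1/5})\sum_\alpha|c_\alpha\gamma_\alpha| ,
$$

where

$$
u_*=i\hbar^{-1/4}\int_0^Te^{-iHs/\hbar}\mathcal Gg\,ds
$$

has norm $O(1)$ on $\partial\mathcal F$.

Inside $\mathcal F$ we have $Hu_*=\hbar^{3/4}\mathcal Gg+O(\hbar^\infty)$. By the divergence theorem and Eqs. (A.3) and (3.9), the flux of $u_*$ through $\partial\mathcal F$ is

$$
-\frac2\hbar\,\mathrm{Im}\int_{\mathcal F}\bar u_*Hu_*=\frac{2}{\sqrt\hbar}\,\mathrm{Re}\int_0^T\langle\mathcal Gg,e^{-iHs/\hbar}\mathcal Gg\rangle\,ds+O(\hbar^\infty)=1+O(\hbar^{1/5}).
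$$

This proves the flux formula, Eq. (3.14) below.

### 3.5 The decay law

Errors of order $\hbar^\infty$ cannot be integrated over a lifetime. For later times we therefore use Feshbach's projection method [20].

Fix $\alpha$ and suppress it. Put $\mu=\hbar^5$, and let $|\mathrm{Re}\,\zeta-E|\le\mu$ and $0<\mathrm{Im}\,\zeta\le\mu$. With $Q=1-|\Phi\rangle\langle\Phi|$ and $G_Q=[Q(H-\zeta)Q]^{-1}Q$, we have exactly

$$
\langle\Phi,(H-\zeta)^{-1}\Phi\rangle=\big[E+\langle\Phi,w\rangle-\zeta-\langle w,G_Qw\rangle\big]^{-1}. \tag{3.10}
$$

Fill the well with a small bump $U\ge0$ supported near the origin, with $U(0)>0$, and let $G_{\rm out}=(H+U-\zeta)^{-1}$. Write $\|j\|_\pm=\|(1+|x|^2)^{\pm3/2}j\|$. For a source $j$, define

$$
u=G_{\rm out}\,j,\qquad m=\langle\varphi,Uu\rangle,\qquad u'=(H_{\rm in}-\zeta)^{-1}(Uu-m\varphi).
$$

The non-trapping bound (A.4) and the level spacing give $\|u\|_-+\|u'\|\le C\hbar^{-3}\|j\|_+$. A direct calculation gives

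$$
Q(H-\zeta)Q(u+u')=Qj+\varrho,\qquad\varrho=Q\big[-m\varphi+(V-V_{\rm in})u'-\langle\Phi,u+u'\rangle w\big].
$$

Each term of $\varrho$ is exponentially small. The first is small because $Q\varphi=Q(\varphi-\Phi)$, the second by Agmon's estimate for $u'$, and the third by Eq. (3.8). Thus $\|\varrho\|_+\le e^{-c/\hbar}\|j\|_+$. The identity $G_Qj=Q(u+u')-G_Q\varrho$ now implies

$$
\|G_Qj\|_-\le C\hbar^{-3}\|j\|_+ , \tag{3.11}
$$

uniformly as $\mathrm{Im}\,\zeta\to0$.

Take $j=w$ in the same identity. The packet $w$ is concentrated at $x_s$, where $\Phi$ and $u'/\|w\|$ are exponentially small. Hence $\langle w,G_Qw\rangle=\langle w,G_{\rm out}w\rangle+O(\hbar^\infty)\|w\|^2$.

By Eq. (A.4) with $l=2$, we may set $\zeta=E+i\mu$ in the last matrix element, at a cost of $O(\hbar^3)\|w\|^2$. There $G_{\rm out}$ is a damped time integral, to which only polynomially long times contribute. Eqs. (A.3), (3.8) and (3.9) give its imaginary part as $\frac12\hbar\Gamma(1+O(\hbar^{1/5}))$.

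The bracket in Eq. (3.10) therefore equals $E_*-\zeta-\frac i2\hbar\Gamma+O(\hbar^{6/5}\Gamma)$, where $E_*$ is real and exponentially close to $E$. On the window $\Delta=[E-\mu,E+\mu]$, the spectral measure of $\Phi$ thus has the density

$$
\frac1\pi\,\frac{\hbar\Gamma/2}{(E'-E_*)^2+\hbar^2\Gamma^2/4}\,\big(1+O(\hbar^{1/5})\big). \tag{3.12}
$$

Let $\tilde\Phi$ be the normalised projection of $\Phi$ onto this window. Then

$$
\|\tilde\Phi-\Phi\|\le C\|w\|/\mu\le C\hbar^{-17/4}\sqrt\Gamma .
$$

Write $e^{-iHt/\hbar}\tilde\Phi=A(t)\tilde\Phi+\eta(t)$ with $\eta\perp\tilde\Phi$. Then $\|\eta\|^2=1-|A|^2$ is the average of $1-\cos((E'-E'')t/\hbar)$ over two copies of the normalised density (3.12). This integrand is non-negative, so the relative error carries over. The Lorentzian has weight $O(\hbar\Gamma/\mu)$ outside $\Delta$. For $t\ge\hbar^{-10}$ we obtain

$$
\|\eta(t)\|^2=(1-e^{-\Gamma t})\big(1+O(\hbar^{1/5})\big). \tag{3.13}
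$$

The vector $\eta$ lies almost entirely in $\mathcal R$. Indeed, $Q\eta=\eta$, and $\|(H-\zeta)\eta\|\le2\mu\|\eta\|$ for $\zeta=E+i\mu$. Since $G_QG_Q^\dagger=\mu^{-1}\mathrm{Im}\,G_Q$, Eq. (3.11) gives $\|1_{\mathcal F}G_Q\|^2\le C\hbar^{-3}/\mu$. Applying this to $\eta=G_Q(H-\zeta)\eta$ yields $\|1_{\mathcal F}\eta\|\le C\hbar\|\eta\|$.

Now restore $\alpha$. The windows $\Delta_\alpha$ are disjoint, so the $\eta_\alpha$ are exactly orthogonal. The set $\mathcal A$ has $O(\hbar^{-1/6})$ elements, so the Cauchy–Schwarz inequality gives

$$
\Big\|1_{\mathcal R}\psi(t)-\sum c_\alpha\eta_\alpha\Big\|\le C\hbar^{11/12}\Big\|\sum c_\alpha\eta_\alpha\Big\|+C\hbar^{-13/3}\Big(\sum|c_\alpha|^2\Gamma_\alpha\Big)^{1/2}.
$$

For $t\ge\hbar^{-10}$, Eq. (3.13) shows that the last term is $O(\hbar^{2/3})\|\sum c_\alpha\eta_\alpha\|$. This proves the decay law, Eq. (3.15) below.

### 3.6 Section summary

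We have proved the following.

**Theorem.** *Assume (A1)–(A3), and let $\gamma_\alpha$ and $\Gamma_\alpha$ be given by Eqs. (1.1) and (2.3). Let $\psi(0)=\sum_{\alpha\in\mathcal A}c_\alpha\Phi_\alpha$ with $\sum|c_\alpha|^2=1$. For $t_{\mathcal F}+1\le t\le\hbar^{-10}$,*

$$
\dot P_{\mathcal R}(t)=\Big|\sum_\alpha c_\alpha\gamma_\alpha e^{-iE_\alpha(t-t_{\mathcal F})/\hbar}\Big|^2+O(\hbar^{1/5})\Big(\sum_\alpha|c_\alpha\gamma_\alpha|\Big)^2 . \tag{3.14}
$$

*For all $t\ge\hbar^{-10}$,*

$$
P_{\mathcal R}(t)=\big(1+O(\hbar^{1/5})\big)\sum_\alpha|c_\alpha|^2\big(1-e^{-\Gamma_\alpha t}\big). \tag{3.15}
$$

*Each $\Phi_\alpha$ has the line shape (3.12). All errors are uniform in $\alpha$, $c_\alpha$ and $t$.*

The two time ranges meet, so they cover the process from just after the first arrival at $\partial\mathcal F$ to complete decay. By unitarity, changing the initial state by $\varepsilon$ in norm changes $\sqrt{P_{\mathcal R}}$ by at most $\varepsilon$. Once an appreciable fraction has decayed, the details of the preparation (2.5) therefore do not matter.

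## 4 Examples

**One dimension.** Here $Y=\dot x_b/\omega R$, and Eq. (2.3) becomes $\Gamma_0=\omega|R|\sqrt{\omega/\pi\hbar}\,e^{-2S/\hbar}$. Take $V=\frac12\omega^2x^2(1-x/x_s)$, modified far from the bounce to satisfy (A2). Then $R=4x_s$ and $2S=\frac8{15}\omega x_s^2$, so

$$
\Gamma_n=\omega\sqrt{\frac{60S}{\pi\hbar}}\;\frac{(120S/\hbar)^n}{n!}\,e^{-2S/\hbar}.
$$

This is the standard result for the cubic well.

**Curved bounces.** By Eq. (2.2), the tail of $x_b$ is a convergent series in the $e^{\omega_j\tau}$, and $R_j$ is the coefficient of $e^{\omega_j\tau}$ in its $j$-th component. If $\omega_j>2\omega_1$, a nonlinear term $e^{2\omega_1\tau}$ can dominate that component. The rate is still set by $R_j$, which is then not the leading term of the tail.

A reflection symmetry $x_2\to-x_2$ forces $R_2=0$. A small coupling $\varepsilon x_2W(x_1)$, with $W\ge0$ supported in the barrier, bends a bounce that runs along the $x_1$ axis. It makes $R_2$ non-zero at first order in $\varepsilon$, because the transverse fluctuation operator has a positive Green function.

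**The energy does not determine the rate.** Let $d=2$, $\omega_2>\omega_1$ and $R_1R_2\ne0$. The states $(n,0)$ and $(0,n')$ with $n'=\lfloor n\omega_1/\omega_2\rfloor$ have the same energy up to $O(\hbar)$. Nevertheless,

$$
\log\frac{\Gamma_{(n,0)}}{\Gamma_{(0,n')}}=(n-n')\log\frac1{\hbar n}+O(n).
$$

For $n\sim\hbar^{-\delta}$ the ratio exceeds every power of $1/\hbar$. Ref. [4] proposes to reach higher dimensions by replacing the turning points with equal-energy hypersurfaces. In such an extension, the wave function on the inner hypersurface therefore cannot be treated as a prefactor.

The rates need not even increase with energy. For $\omega_2>2\omega_1$, the state $(0,1)$ lies above $(2,0)$ but lives longer by a factor of order $1/\hbar$. In Eq. (3.15) the successive slopes are ordered by the number of quanta: for fixed $n$, the states with $|\alpha|=n$ decay on the time scale $\hbar^n/\Gamma_0$.

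**Oscillating states.** Suppose all $R_j\ne0$, and take a coherent state with complex classical amplitudes $A_j$, truncated at $|\alpha|\le N$:

$$
c_\alpha\propto\prod_j\frac{(A_j\sqrt{\omega_j/2\hbar})^{\alpha_j}}{\sqrt{\alpha_j!}} .
$$

Put $z_j=\omega_jR_jA_j/\hbar$ and assume $\sum|z_j|\le N/10$. Extending the sums to all $\alpha$ then changes them by $O(e^{-N})$. For bounded $t\ge t_{\mathcal F}+1$, Eq. (3.14) gives

$$
\frac{\dot P_{\mathcal R}}{\Gamma_0}=\exp\Big(2\,\mathrm{Re}\sum_jz_je^{-i\omega_j(t-t_{\mathcal F})}\Big)+O(\hbar^{1/5})\,e^{2\sum|z_j|}.
$$

The flux comes in bursts when the phases of all modes align. For $\hbar^{-10}\le t\le e^{S/\hbar}$, Eq. (3.15) gives

$$
P_{\mathcal R}(t)=\Gamma_0\,t\prod_jI_0(2|z_j|)\,\big(1+O(\hbar^{1/5})\big),
$$

where $I_0$ is the modified Bessel function. The enhancement factorises although the potential does not. For one mode these are the expressions of Refs. [7, 8]. Here they are established in $d$ dimensions, for enhancements as large as $\exp(c\hbar^{-\delta})$.

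## 5 Conclusion

We have obtained the rates, the flux and the decay law of excited states in a non-separable metastable well, with prefactors and error bounds. Beyond the false vacuum rate and the energy levels, the only input is one number $R_j$ for each mode. The derivation needs no regulator, no neglect of back-tunneling and no completeness of resonance states.

The theorem has definite limits. It covers energies up to order $\hbar^{1-\delta}$ rather than a fixed fraction of the barrier height, and we have not optimised $\delta$ or the error exponent. It excludes commensurate frequencies and quanta in modes with $R_j=0$. Its constants depend on $d$, so it does not extend directly to field theory.

## A Standard estimates

### A.1 Decay under the barrier

For eigenvalues of $H_{\rm in}$ that tend to zero, Agmon's estimate [17] states that for every $\varepsilon>0$, locally uniformly,

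$$
|\varphi_\alpha|+|\nabla\varphi_\alpha|\le C_\varepsilon\,e^{-(S_0-\varepsilon)/\hbar}. \tag{A.1}
$$

There is also exponential decay at infinity. In the same way, a solution of $(H_{\rm in}-\zeta)u'=j$ with $\zeta=o(1)$ and $j$ concentrated near the origin is exponentially small away from it, relative to $\|u'\|+\|j\|$.

### A.2 Energy levels

We use the localisation argument of Ref. [21], with a partition of unity at the scale $\rho=\hbar^{2/5}$. The localisation error $\hbar^2/\rho^2$ and the anharmonic error $\rho^3$ are both $O(\hbar^{6/5})$. Outside this scale, both $V_{\rm in}$ and its harmonic approximation exceed $c\hbar^{4/5}$. By the min–max principle, the ordered eigenvalues of the two Hamiltonians below $c\hbar^{4/5}/2$ agree up to $O(\hbar^{6/5})$. The relevant harmonic levels are spaced by at least $c\hbar N^{-\nu}\ge c\hbar^{7/6}$. This gives Eq. (2.4) and the stated gap.

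### A.3 The Euclidean kernel

For small $\tau_0$ the action is uniformly convex on paths with a fixed starting point. Shift the Feynman–Kac integral to the minimising path $\bar x$. With $\beta$ a Brownian bridge, this gives $\mathcal K=(2\pi\hbar)^{-d/2}k_\hbar e^{-I/\hbar}$, where

$$
k_\hbar=\tau_0^{-d/2}\,\mathbb E\exp\Big(-\int d\tau\int_0^1d\theta\,(1-\theta)\,\beta\cdot V''(\bar x+\theta\sqrt\hbar\beta)\beta\Big).
$$

The exponent and all its derivatives in $x$ and $z$ are $O(\int|\beta|^2)$, and its exponential is integrable for small $\tau_0$. Thus $k_\hbar$ has bounded derivatives. It equals the Van Vleck factor $\det(-\partial_x\partial_zI)^{1/2}$ up to $O(\sqrt\hbar)$.

We also have $I\ge|x-z|^2/2\tau_0-\tau_0\|V\|_\infty$. For small $\tau_0$ this exceeds $2S$ whenever $x\in\mathcal R$ and $z\in\mathcal D$, which gives the bound on $\Phi_\alpha$ in $\mathcal R$. Finally, before normalisation,

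$$
\Phi-\varphi=-e^{-\tau_0(H-E)/\hbar}1_{\mathcal D^c}\varphi-\frac1\hbar\int_0^{\tau_0}e^{-s(H-E)/\hbar}(V-V_{\rm in})\varphi\,ds .
$$

For small $\tau_0$, Eq. (A.1) makes this $O(e^{-c/\hbar})$, also in the norm $\|\cdot\|_+$.

### A.4 Wave packets

For Schwartz functions $g$ and $0\le s\le T$ one has [22]

$$
e^{-iHs/\hbar}\mathcal Gg=e^{i[\vartheta(s)+\dot x(s)\cdot(x-x(s))]/\hbar}\;\hbar^{-d/4}g^{s}\Big(\frac{x-x(s)}{\sqrt\hbar}\Big), \tag{A.2}
$$

where $\vartheta$ is the classical action. The profile $g^s$ evolves in a potential whose derivatives of order two and higher are bounded uniformly in $\hbar$. Hence $g\mapsto g^s$ is uniformly bounded on Schwartz space, and $g^s=g+O(s)$.

Take a ball containing $\overline{\mathcal F}$ and the support of $\nabla V$. Choose $T$ so that $x(T)$ is outside it and moving outward. Under free evolution the packet then spreads by $\sqrt\hbar\,s$, while its distance from the ball grows like $s$. By Duhamel's formula, the true evolution is $O(\hbar^\infty)$ in the ball, with all derivatives, for $T\le s\le\hbar^{-10}$.

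Put $s=\sqrt\hbar\,s'$. Since $\dot x(s)=-s\nabla V_s+O(s^3)$, Eq. (A.2) gives

$$
\langle\mathcal Gg,e^{-iHs/\hbar}\mathcal Gg\rangle=\int|g|^2e^{-is'\nabla V_s\cdot\xi}d\xi+O\big(\sqrt\hbar\,(1+s')^3\big).
$$

For $s\le T$ the overlap also decays faster than any power of $s'$, because the trajectory stays at a phase-space distance at least $cs$ from its starting point. Split the time integral at $s'=\hbar^{-1/20}$. For $|E|\le C\hbar N$ and $T\le s_1\le\hbar^{-10}$ we find

$$
\mathrm{Re}\int_0^{s_1}\langle\mathcal Gg,e^{-i(H-E)s/\hbar}\mathcal Gg\rangle\,ds=\sqrt\hbar\Big[\pi\int|g|^2\delta(\nabla V_s\cdot\xi)\,d\xi+O(\hbar^{1/5})\Big]. \tag{A.3}
$$

The same holds for $H+U$, and with the damping factor $e^{-\mu s/\hbar}$ included.

### A.5 The exterior resolvent

By (A2), zero is a non-trapping energy of $H+U$. For small $|\zeta|$ with $\mathrm{Im}\,\zeta>0$, the semiclassical resolvent estimates of Ref. [23] give

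$$
\|G_{\rm out}^{\,l}\,j\|_-\le C\hbar^{-l}\|j\|_+,\qquad l=1,2 . \tag{A.4}
$$

## B The exponent and the prefactor

Let $X$ and $J$ solve the Jacobi equation along the bounce, with $X(0)=1$, $\dot X(0)=0$, $J(0)=0$ and $\dot J(0)=-1$. Matrices without an argument are evaluated at $-\tau_0$. Put $\mathsf r=\Omega R$ and $\mathcal T=(\nabla V_s)^\perp$. Since $\dot x_b=Y\mathsf r$,

$$
Y\mathsf r=v=-J\nabla V_s,\qquad Y(0)\mathsf r=0,\qquad\dot Y(0)\mathsf r=\nabla V_s,\qquad T_{z_*}\Sigma=X\mathcal T .
$$

**Proof of Eq. (3.7).** By convexity, $I(x,z(b))\ge\ell(b)+c|x-b|^2$, where $\ell(b)$ is the action of the trajectory from $z(b)$ to $b$. This trajectory has zero energy, so $\ell(b)=\int\sqrt{2V}|dx|$. Hence $S_0(z(b))+\ell(b)\ge S$, with equality only for $b=x_s$.

It remains to show that this minimum is non-degenerate. Using the constancy of the Wronskian, the Hessian of $S_0(z)+\min_xI(x,z)$ at $z_*$ is

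$$
\mathsf H=\dot YY^{-1}-\dot XX^{-1}=X^{-\top}\dot Y(0)Y^{-1}.
$$

It is invertible by (A3). The vector $\mathsf Hv=X^{-\top}\nabla V_s$ is orthogonal to $T_{z_*}\Sigma$, and $v$ is transversal to $\Sigma$. A null vector of the restriction of $\mathsf H$ to $T_{z_*}\Sigma$ would thus be a null vector of $\mathsf H$. The restriction is therefore positive definite, which proves Eq. (3.7).

**Proof of Eq. (3.9).** The Van Vleck factor is $(\det J)^{-1/2}$, and $a(z_*)^2e^{\tau_0\mathrm{tr}\Omega}=1/\det Y$. The Hessian of $\Psi$ in $z$ is

$$
\mathsf P=\dot YY^{-1}-\dot JJ^{-1}=J^{-\top}Y(0)Y^{-1}.
$$

It annihilates $v$ and is positive on $T_{z_*}\Sigma$, so $Y(0)$ has rank $d-1$. Since $Y^\top\dot Y$ is symmetric, the range of $Y(0)$ is $\mathcal T$. Jacobi's formula then gives the adjugate

$$
\mathrm{adj}\,Y(0)=\frac{D}{|\nabla V_s|^2}\,\mathsf r\,\nabla V_s^\top,\qquad D=\partial_\tau\det Y(0)\ne0 .
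$$

Taking the adjugate of $\mathsf P$, we find

$$
\det\mathsf P|_{T\Sigma}=\hat n\cdot(\mathrm{adj}\,\mathsf P)\,\hat n=\frac{|D|\,(v\cdot\hat n)^2}{|\nabla V_s|^2\det Y\det J}.
$$

In the Laplace integral for $w_0$, all dependence on $\tau_0$ now cancels at $x=x_s$. To leading order,

$$
w_0(x)^2=\frac{\hbar\,|\nabla V_s|^2}{2\pi Z|D|}\,e^{-2S/\hbar}\,e^{-\xi\cdot\mathsf Q\xi},\qquad\xi=\frac{x-x_s}{\sqrt\hbar},
$$

where $\mathsf Q$ is the Hessian of $\min_{z\in\Sigma}\Psi$ at $x_s$.

For $\xi\in\mathcal T$, choose $k$ with $Y(0)k=\xi$. Add a multiple of $\mathsf r$ so that $Yk$ is tangent to $\Sigma$. This Jacobi field makes the quadratic part of $\Psi$ stationary in $z$, so $\mathsf Q\xi=\dot Y(0)k$. In a basis $(k_1,\dots,k_{d-1},\mathsf r)$, both $\det\dot Y(0)$ and $D$ are determinants with last column $\nabla V_s$. Their other columns are $\dot Y(0)k_i$ and $Y(0)k_i$, respectively. Hence $\det\mathsf Q|_{\mathcal T}=|\det\dot Y(0)/D|$, and

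$$
\frac{2\pi}\hbar\int w_0^2\,\delta\big(\nabla V_s\cdot(x-x_s)\big)\,dx=\frac{(\pi\hbar)^{(d-1)/2}\,|\nabla V_s|}{Z\,|D\det\dot Y(0)|^{1/2}}\,e^{-2S/\hbar}=\Gamma_0 .
$$

With $w_0=-\hbar^{3/4}\sqrt{\Gamma_0}\,\mathcal Gg$, this is Eq. (3.9).
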